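\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\spl}{\mathfrak{sl}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfP}{\mathfrak{P}}
\newcommand{\lri}{\mathfrak{o}}
\newcommand{\lfi}{\mathfrak{k}}
\newcommand{\ldr}{\mathfrak{R}}
\newcommand{\Ldr}{\mathfrak{D}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}

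\begin{document}

\title[Representation zeta functions via a slice]{Representation zeta
functions of congruence subgroups of $\SL_3$ via a transversal slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Using the Kirillov orbit method and one normal form for $3\times3$
  matrices, we give a short computation of the representation zeta
  functions of principal congruence subgroups of $\SL_3(\lri)$, where
  $\lri$ is a compact discrete valuation ring of characteristic~$0$.
  For unramified extensions of $\Z_3$ this reproves a theorem of Avni,
  Klopsch, Onn and Voll.  The argument works for every residue
  characteristic and every ramification index, and so answers a
  question of these authors.

  We also give short proofs of their bounds for abscissae of
  convergence, and of their formulae for congruence subgroups of
  $\SL_2(\lri)$ and for norm one groups of quaternion algebras.
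\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a profinite group, and write $r_n(G)$ for the number of its
continuous irreducible complex characters of degree $n$.  For the
groups considered here these numbers are finite and grow at most
polynomially.  They are the coefficients of the \emph{representation
zeta function}
\[
  \zeta_G(s)=\sum_{n=1}^\infty r_n(G)\,n^{-s},
\]
whose abscissa of convergence is denoted by $\alpha(G)$.

Throughout, $\lri$ is a compact discrete valuation ring of
characteristic $0$, with maximal ideal $\mfp$, field of fractions
$\lfi$, normalised valuation $v$ and residue field $\F_q$ of
characteristic $p$.  We write $\SL_n^m(\lri)$ for the kernel of
reduction modulo $\mfp^m$ on $\SL_n(\lri)$.  The term `permissible' is
recalled in Section~\ref{sec:integral}.  If $p$ is odd and $\lri$ is
unramified over $\Z_p$, then every $m\in\N$ is permissible.

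The longest proof in the paper \cite{AKOV12} of Avni, Klopsch, Onn and
Voll is the computation of $\zeta_{\SL_3^m(\lri)}(s)$ for unramified
extensions $\lri$ of $\Z_3$.  Our main purpose is to give a simple
proof of their formula.  The proof needs no hypothesis on $\lri$.

\begin{thm}\label{thm:SL3}
  Put $\eps=v(3)$.  For every $m\in\N$ permissible for $\spl_3(\lri)$,
  \[
    \zeta_{\SL_3^m(\lri)}(s)=q^{8m}\,
    \frac{(1-q^{-2-s})\,F_\eps(q^{-s})}{(1-q^{1-2s})(1-q^{2-3s})},
  \]
  where
  \begin{align*}
    F_\eps(T)={}&1+q^{-2}T+(1+q^{-1})(1-q^{-2})T^2-q^{-1}T^3-q^{-3}T^4\\
    &+(1-q^{-2})(1-q^{-3})(1+T^2)\sum_{j=1}^{\eps}(qT)^{2j}.
  \end{align*}
  In particular, if $\lri$ is an unramified extension of $\Z_3$, then
  for all $m\in\N$ the function $\zeta_{\SL_3^m(\lri)}(s)$ equals
  \[
    q^{8m-4}\,\frac{(q^2-q^{-s})\bigl(q^2+q^{-s}+(q^4-1)q^{-2s}-q^{1-3s}
    +(q^4-q^2-q)q^{-4s}\bigr)}{(1-q^{1-2s})(1-q^{2-3s})}.
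  \]
\end{thm}

The last assertion is \cite[Theorem~1.4]{AKOV12}.  The case $\eps=0$,
that is $p\neq3$, is the formula for $\SL_3$ in
\cite[Theorem~E]{AKOV13}.  We are not aware of an earlier formula for
$\eps\geq2$.  The introduction of \cite{AKOV12} asks whether, for
$p=3$, the zeta functions of $\SL_3(\lri)$, or at least those of its
permissible congruence subgroups, depend on $\lri$ only through the
inertia degree and the ramification index.  Theorem~\ref{thm:SL3} shows
that this is so for the congruence subgroups.  We do not treat the group
$\SL_3(\lri)$ itself.

The same set-up gives the other three theorems in the introduction of
\cite{AKOV12}.  For an $\lri$-Lie lattice $\mfg$ of rank $d$, let
$2\sigma$ and $2\rho$ be the least and the greatest rank of the
alternating form $w([x,y])$, as $w$ runs through the non-zero linear
forms on $\lfi\otimes_\lri\mfg$; cf.\ \cite[Section~2.1]{AKOV12}.  If
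$\lfi\otimes_\lri\mfg$ is semisimple, then $d-2\sigma$ and $d-2\rho$
are the greatest and the least dimension of the centraliser of a
non-zero element.

\begin{thm}\label{thm:bounds}
  Suppose that $\lfi\otimes_\lri\mfg$ is perfect and that $m$ is
  permissible for $\mfg$.  Then
  \[
    (d-2\rho)\rho^{-1}\leq\alpha(\exp(\mfp^m\mfg))\leq
    (d-2\sigma)\sigma^{-1}.
  \]
\end{thm}

\begin{thm}\label{thm:SL2}
  For every $m\in\N$ permissible for $\spl_2(\lri)$,
  \[
    \zeta_{\SL_2^m(\lri)}(s)=q^{3m+2v(2)}\,\frac{1-q^{-2-s}}{1-q^{1-s}}.
  \]
\end{thm}

\begin{thm}\label{thm:quat}
  Let $\Ldr$ be a quaternion division algebra over $\lfi$, let $\ldr$
  be its maximal order and $\mfP$ the maximal ideal of $\ldr$.  Suppose
  that $2v(p)<p-1$.  Put $G=\SL_1(\Ldr)$ and $G_r=G\cap(1+\mfP^r)$ for
  $r\in\N$.  Then
  \begin{align*}
    \zeta_G(s)&=\frac{(q+1)(1-q^{-s})+4(q-1)((q+1)/2)^{-s}}{1-q^{1-s}},\\
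    \zeta_{G_r}(s)&=q^{\lfloor3r/2\rfloor+1}\,\frac{1-q^{-2-s}}{1-q^{1-s}}.
  \end{align*}
\end{thm}

Theorem~\ref{thm:SL2} is stated in \cite{AKOV12} for $v(2)\leq1$.  The
formula for congruence subgroups in \cite[Theorem~1.3]{AKOV12} is the
case $r=2m$ of Theorem~\ref{thm:quat}, corresponding to the level
$\mfp^m\ldr$.  Section~4 of the arXiv version of \cite{AKOV12} indexes
these subgroups by powers of $\mfP$ instead.  With that convention the
power of $q$ has to be corrected as above.

\smallskip

We compare our proof of Theorem~\ref{thm:SL3} with the earlier ones.
In \cite{AKOV12} the dual of $\spl_3(\lri)$ is described through the
Killing form and divided into two regions.  Matrices over $\F_q$ are
sorted into eleven types, and three lifting propositions, two of them
proved by induction on the level, reduce the problem to four integrals.
For $p\neq3$ there are proofs by $\mfp$-adic integration over the
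irregular locus \cite{AKOV13}, by a classification of similarity
classes \cite{AKOV16} and, for $q>2$, by a recursion on shadows of
centralisers \cite{Zo16}.  These three exclude $p=3$.

Here the dual of $\spl_3(\lri)$ is taken to be the module of matrices
modulo scalars, which is valid for all $p$.  Every matrix that is not
scalar modulo $\mfp$ is conjugate, up to a scalar summand, to a member
of one four-parameter family.  A single commutator computation on this
family gives the character degrees at all levels at once.  What remains
is to count the solutions of $c=0$ and $(3,t)(a,b)=0$ in $\lri/\mfp^n$.
No induction on the level is needed, and the only representation theory
used is the orbit method, on which the earlier proofs also rest.

Several of the ideas have precedents.  Our family is an integral
variant of Slodowy's slice at a subregular nilpotent element
\cite{Sl80}.  The cross product in Lemma~\ref{lem:degree} reflects the
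determinantal form of the Poisson structure on that slice, known over
the complex numbers \cite{DSV07}.  Related normal forms over local
rings occur in \cite{AOPV09} and \cite[Section~5]{AKOV12}.  Integration
over the whole dual space, as in \eqref{equ:Z}, is used by Kionke and
Klopsch \cite{KK19}, and Petschick and Piccolo \cite{PP26} apply it to
open subgroups of $\SL_2^m(\lri)$ much as we do in
Section~\ref{sec:three}.  The proof of Theorem~\ref{thm:bounds} is a
shortened form of the comparison argument in \cite{AKOV12}, and the
final step for Theorem~\ref{thm:quat} is Clifford theory, as it is
there.  No result of \cite{AKOV12} is used in our proofs.

\smallskip

\noindent\textit{Organisation.}  Section~\ref{sec:general} contains the
set-up and the proof of Theorem~\ref{thm:bounds}.
Theorem~\ref{thm:SL3} is proved in Section~\ref{sec:SL3}, and
Theorems~\ref{thm:SL2} and~\ref{thm:quat} in Section~\ref{sec:three}.
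These two sections depend only on Section~\ref{sec:integral}.

\smallskip

\noindent\textit{Notation.}  We fix a uniformiser $\pi$ and put
$\lri_n=\lri/\mfp^n$ and $e=v(p)$.  The absolute value on $\lfi$ is
$\lvert x\rvert=q^{-v(x)}$, and $\lVert\cdot\rVert$ is the maximum norm
on vectors and matrices.  The matrix units are $E_{ij}$.  Series are
summed for large real $s$.

\section{Zeta functions as integrals over the dual space}
\label{sec:general}

\subsection{Integral formula}\label{sec:integral}

A $\Z_p$-Lie lattice $\mfh$ is \emph{potent} if
$\gamma_{p-1}(\mfh)\subseteq p\mfh$ for odd $p$, or if
$[\mfh,\mfh]\subseteq4\mfh$ for $p=2$.  An integer $m$ is
\emph{permissible} for an $\lri$-Lie lattice $\mfg$ if $\mfp^m\mfg$ is
potent and saturable in the sense of Lazard.  This holds when
$m\geq e/(p-2)$ for odd $p$, and when $m\geq2e$ for $p=2$
\cite[Proposition~2.3]{AKOV13}.  For $\mfg=\spl_n(\lri)$ potency forces
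these inequalities.  Then $m>e/(p-1)$, so the matrix exponential
identifies $\exp(\mfp^m\mfg)$ with $\SL_n^m(\lri)$.

We use the orbit method in the following form; see \cite{Go09},
\cite{Ja06} for $p=2$, and the account in \cite[Section~2]{AKOV13}.
Let $\mfh$ be a potent saturable Lie lattice with finite
abelianisation.  The irreducible characters $\chi_\Omega$ of
$\exp(\mfh)$ correspond bijectively to the co-adjoint orbits $\Omega$
in the Pontryagin dual of $\mfh$, and for $\omega\in\Omega$ one has
\[
  \chi_\Omega(1)^2=\lvert\Omega\rvert=
  \bigl\lvert\mfh:\{x\in\mfh\mid\omega([x,\mfh])=1\}\bigr\rvert.
\]
For odd $p$ one has
$\chi_\Omega(\exp x)=\lvert\Omega\rvert^{-1/2}\sum_{\omega\in\Omega}\omega(x)$,
so the bijection commutes with automorphisms.

Let $\mfg$ be an $\lri$-Lie lattice with basis $b_1,\dots,b_d$ such
that $\lfi\otimes_\lri\mfg$ is perfect.  We identify
$\Hom_\lri(\mfg,\lfi)$ with $\lfi^d$ by the dual basis.  For
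$w\in\lfi^d$ put
\[
  \Rad(w)=\{x\in\mfg\mid w([x,\mfg])\subseteq\lri\},\qquad
  D(w)=\lvert\mfg:\Rad(w)\rvert^{1/2},
\]
and, with the Haar measure giving $\lri^d$ volume $1$, put
\begin{equation}\label{equ:Z}
  Z_\mfg(s)=\sum_{w\in\lfi^d/\lri^d}D(w)^{-s-2}
  =\int_{\lfi^d}D(w)^{-s-2}\,dw.
\end{equation}
Choose an additive character $\psi$ of $\lfi$ which is trivial on
$\lri$ but not on $\mfp^{-1}$.  Then $w\mapsto\psi\circ w$ identifies
$\lfi^d/\lri^d$ with the Pontryagin dual of $\mfg$.  If $\mfg$ is
potent and saturable, the orbit of $\psi\circ w$ has $D(w)^2$ elements
and gives a character of degree $D(w)$.  Hence
$\zeta_{\exp(\mfg)}=Z_\mfg$.  Passing to the basis $\pi^mb_i$ of
$\mfp^m\mfg$ multiplies the structure constants by $\pi^m$, and so
replaces $D(w)$ by $D(\pi^mw)$.  Therefore
\begin{equation}\label{equ:scale}
  \zeta_{\exp(\mfp^m\mfg)}(s)=q^{dm}Z_\mfg(s)
  \qquad\text{for permissible $m$.}
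\end{equation}

We record three elementary formulae.  By the Smith normal form, every
$M\in\Mat_d(\lfi)$ satisfies
\begin{equation}\label{equ:minors}
  \bigl\lvert\lri^d:\{x\in\lri^d\mid Mx\in\lri^d\}\bigr\rvert
  =\max_{0\leq j\leq d}\lVert\wedge^jM\rVert,
\end{equation}
where $\wedge^jM$ is the matrix of $j\times j$ minors and
$\wedge^0M=1$.  For $y\in\lfi^3$, the matrix of the cross product
$x\mapsto x\times y$ has entries $0$ and $\pm y_i$, has $2\times2$
minors $\pm y_iy_j$, and has determinant $0$.  Thus
\begin{equation}\label{equ:cross}
  \bigl\lvert\lri^3:\{x\in\lri^3\mid x\times y\in\lri^3\}\bigr\rvert
  =\max\{1,\lVert y\rVert\}^2.
\end{equation}
Finally, for real $\lambda$,
\begin{equation}\label{equ:basic}
  \int_{\lfi^d}\max\{1,\lVert w\rVert\}^{-\lambda}\,dw
  =1+(1-q^{-d})\sum_{n\geq1}q^{(d-\lambda)n}
  =\frac{1-q^{-\lambda}}{1-q^{d-\lambda}}
\end{equation}
if $\lambda>d$, and the integral diverges otherwise.

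\subsection{Bounds for the abscissa of convergence}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
  Put $M(w)=(w([b_i,b_j]))_{ij}$, so that
  $D(w)^2=\max_j\lVert\wedge^jM(w)\rVert$ by \eqref{equ:minors}.
  Perfectness gives $\sigma\geq1$.  The $j$th term of the maximum is at
  most $\lVert w\rVert^j$ and vanishes for $j>2\rho$.  The term with
  $j=2\sigma$ is continuous, homogeneous of degree $2\sigma$, and has
  no zero on the compact set $\lVert w\rVert=1$.  Hence, for some
  $\kappa>0$,
  \[
    \kappa\max\{1,\lVert w\rVert\}^{\sigma}\leq D(w)\leq
    \max\{1,\lVert w\rVert\}^{\rho}.
  \]
  By \eqref{equ:basic}, the integral \eqref{equ:Z} converges if
  $\sigma(s+2)>d$ and diverges if $\rho(s+2)\leq d$.  Now apply
  \eqref{equ:scale}.
\end{proof}

\section{Principal congruence subgroups of $\SL_3(\lri)$}\label{sec:SL3}

Let $\mfg=\spl_3(\lri)$.  For $R=\lri$ or $R=\lri_n$ put
$V(R)=\Mat_3(R)/R\Id$, and let $V(R)^*$ consist of the classes which
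are non-zero modulo $\mfp$.  The pairing $\Tr(AX)$ identifies $V(\lri)$
with $\Hom_\lri(\mfg,\lri)$.  So the non-zero indices in the sum
\eqref{equ:Z} are uniquely of the form $\pi^{-n}A$ with $n\in\N$ and
$A\in V(\lri_n)^*$.  As $\Tr(A[X,Y])=\Tr([A,X]Y)$, we have
\[
  \Rad(\pi^{-n}A)=\{X\in\mfg\mid[A,X]\text{ is scalar modulo }\mfp^n\}.
\]
The index of this radical is invariant under conjugation of $A$.

\subsection{The slice}

Put
\[
  S(t,a,b,c)=\begin{pmatrix}t&a&c\\0&0&b\\1&0&0\end{pmatrix},
\]
and let $B(R)$ be the group of upper triangular matrices with diagonal
$(1,1,r)$, where $r$ is a unit of $R$.

\begin{lem}\label{lem:slice}
  The map $(g,t,a,b,c)\mapsto g\,S(t,a,b,c)\,g^{-1}$ is a bijection
  from $B(R)\times R^4$ onto the set of $A\in V(R)$ whose entry
  $A_{31}$ is a unit.  Every element of $V(R)^*$ is
  $\GL_3(R)$-conjugate to some $S(t,a,b,c)$.
\end{lem}

\begin{proof}
  The matrices $S(t,a,b,c)$ represent, once each, the classes with
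  \[
    A_{31}=1,\qquad A_{32}=0,\qquad A_{21}=0,\qquad A_{33}-A_{22}=0.
  \]
  Each $g\in B(R)$ is uniquely a product
  $(1+zE_{13})(1+yE_{23})(1+xE_{12})\diag(1,1,r)$.  Conjugate $A$ by
  these factors, starting with the rightmost.  The four steps multiply
  $A_{31}$ by $r$, subtract $xA_{31}$ from $A_{32}$, add $yA_{31}$ to
  $A_{21}$, and subtract $zA_{31}$ from $A_{33}-A_{22}$.  No step
  changes a quantity treated in an earlier step.  So if $A_{31}$ is a
  unit, exactly one $g$ brings $A$ into the required form.  This proves
  the first claim.

  If $A\in V(R)^*$, choose a vector $f$ such that $f$ and $Af$ are
  independent modulo $\mfp$.  In a basis with first member $f$ and
  third member $Af$, one has $A_{31}=1$.
\end{proof}

\begin{lem}\label{lem:degree}
  Let $A\in V(\lri)^*$ be conjugate to $S(t,a,b,c)$, and let
  $\ell\in\N_0\cup\{\infty\}$ be the valuation of the ideal
  $(c)+(3,t)(a,b)$.  Then
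  \[
    D(\pi^{-n}A)=q^{3n-\min\{n,\ell\}}\qquad\text{for all $n\in\N$.}
  \]
\end{lem}

\begin{proof}
  We may take $A=S(t,a,b,c)$.  For $X=(x_{ij})\in\mfg$, the entries
  $y_{ij}$ of $[A,X]$ are
  \begin{align*}
    y_{21}&=bx_{31}-tx_{21}-x_{23},&
    y_{11}&=ax_{21}+cx_{31}-x_{13},\\
    y_{31}&=x_{11}-x_{33}-tx_{31},&
    y_{12}&=tx_{12}+a(x_{22}-x_{11})+cx_{32},\\
    y_{32}&=x_{12}-ax_{31},&
    y_{13}&=tx_{13}+ax_{23}-bx_{12}+c(x_{33}-x_{11}),\\
    y_{22}&=bx_{32}-ax_{21},&
    y_{23}&=b(x_{33}-x_{22})-cx_{21},\\
    y_{33}&=x_{13}-cx_{31}-bx_{32}.
  \end{align*}
  We work modulo $\mfp^n$.  The four conditions
  $y_{21}\equiv y_{31}\equiv y_{32}\equiv y_{33}-y_{22}\equiv0$ read
  \begin{align*}
    x_{23}&\equiv bx_{31}-tx_{21},& x_{11}&\equiv x_{33}+tx_{31},\\
    x_{12}&\equiv ax_{31},& x_{13}&\equiv cx_{31}+2bx_{32}-ax_{21}.
  \end{align*}
  They define a sublattice of index $q^{4n}$ in $\mfg$ and leave
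  $x_{21},x_{32},x_{31},x_{33}$ free.  Since $\Tr X=0$, they also give
  $x_{22}\equiv-2x_{33}-tx_{31}$.  Put $f=ax_{21}-bx_{32}$ and
  $h=3x_{33}+tx_{31}$.  After substitution, the remaining four
  conditions for $[A,X]$ to be scalar are the vanishing of
  \[
    y_{12}\equiv cx_{32}-ah,\quad y_{23}\equiv bh-cx_{21},\quad
    y_{11}-y_{22}\equiv3f,\quad y_{13}\equiv-2tf.
  \]
  Let $\delta$ generate the ideal $(3,t)=(3,2t)$.  One of $3/\delta$
  and $t/\delta$ is a unit, so $\xi=h/\delta$ can replace one of
  $x_{33},x_{31}$ as a free coordinate.  The conditions now say exactly
  that
  \[
    (x_{21},x_{32},\xi)\times(\delta b,\delta a,c)\equiv0.
  \]
  By \eqref{equ:cross} with $y=\pi^{-n}(\delta b,\delta a,c)$, they
  contribute the further factor $q^{2(n-\min\{n,\ell\})}$ to the index.
\end{proof}

The lemma shows that $\min\{n,\ell\}$ depends only on the conjugacy
class of the image of $A$ in $V(\lri_n)^*$.  We call this image
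\emph{irregular} if $\ell\geq n$.  Thus $S(t,a,b,c)\in V(\lri_n)$ is
irregular if and only if
\begin{equation}\label{equ:irr}
  c=0\quad\text{and}\quad(3,t)(a,b)=0\qquad\text{in $\lri_n$.}
\end{equation}

\subsection{Counting irregular elements}

\begin{pro}\label{pro:count}
  The number of irregular elements of $V(\lri_n)^*$ is
  $N_n=(q^3-1)\,q^{5(n-1)}\,\nu_n$, where, with $k=\min\{\eps,n-1\}$,
  \[
    \nu_n=(q+1)^2q^k-q+
    \begin{cases}(q^2-1)q^n&\text{if $n\leq\eps$,}\\
      0&\text{if $n>\eps$.}\end{cases}
  \]
\end{pro}

\begin{proof}
  An irregular element has irregular reduction modulo $\mfp$.  Over
  $\F_q$, condition \eqref{equ:irr} has two kinds of solutions.  If
  $a=b=c=0$, then $S$ has rank one and trace $t$.  Otherwise $p=3$,
  $t=c=0$ and $(a,b)\neq(0,0)$.  In that case $S^3=ab\Id$, and
  $\Id,S,S^2$ are linearly independent.  Subtracting the cube root of
  $ab$ from $S$ then leaves a regular nilpotent matrix.  Matrices of
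  rank one with the same trace are conjugate, and so are all regular
  nilpotent matrices.  Hence the irregular elements of $V(\F_q)^*$ are
  the classes of the following matrices.
  \begin{center}
    \begin{tabular}{|c|l|l|l|}
      \hline
      type & matrices & conjugate to & number\\
      \hline
      (i) & rank one, trace $t\neq0$ & $S(t,0,0,0)$ & $(q^3-1)q^2$\\
      (ii) & rank one, trace $0$ & $S(0,0,0,0)$ & $(q^3-1)(q+1)$\\
      (iii) & regular nilpotent, if $p=3$ & $S(0,1,0,0)$ &
      $(q^3-1)(q^3-q)$\\
      \hline
    \end{tabular}
  \end{center}
  Each of these matrices has $0$ as a multiple eigenvalue, so no two of
  them differ by a scalar.  A matrix of rank one is given by its image,
  one of $q^2+q+1$ lines, and a non-zero linear form; the trace is zero
  for the $q^2-1$ forms that vanish on the line.  This gives the first
  two numbers.  The third is $\lvert\GL_3(\F_q)\rvert/(q^3-q^2)$.

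  Conjugate elements have equally many irregular lifts to $V(\lri_n)$,
  so it suffices to lift a matrix $\overline S$ from the third column.
  The bijection in Lemma~\ref{lem:slice} commutes with reduction modulo
  $\mfp$.  Therefore the lifts of $\overline S$ are uniquely of the form
  $gS(t,a,b,c)g^{-1}$, where $g\in B(\lri_n)$ reduces to the identity
  and $S(t,a,b,c)$ reduces to $\overline S$.  There are $q^{4(n-1)}$
  choices for $g$.  It remains to count the lifts $(t,a,b,c)$ that
  satisfy \eqref{equ:irr}.

  In type (i), $t$ is a unit.  So $a=b=c=0$, and there are $q^{n-1}$
  solutions.

  In type (ii), $t,a,b\in\mfp/\mfp^n$, and each $t$ admits
  $q^{2\min\{v(t),k\}}$ pairs $(a,b)$.  For $1\leq j\leq k$ there are
  $q^{n-j}$ values of $t$ with $v(t)\geq j$.  So the number of
  solutions is
  \[
    q^{n-1}+\sum_{j=1}^k(q^{2j}-q^{2j-2})q^{n-j}
    =q^{n-1}\bigl((q+1)q^k-q\bigr).
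  \]

  In type (iii), $a$ is a unit, and \eqref{equ:irr} says that $3=t=c=0$
  in $\lri_n$.  There are $q^{2(n-1)}$ solutions if $n\leq\eps$, and
  none otherwise.

  Multiplying by the numbers in the table and adding gives $N_n$.
\end{proof}

\subsection{Summation}

\begin{proof}[Proof of Theorem~\ref{thm:SL3}]
  Put $u=q^{-s-2}$.  By Lemma~\ref{lem:degree}, the term of
  \eqref{equ:Z} indexed by $\pi^{-n}A$ is
  \[
    u^{3n-\min\{n,\ell\}}
    =u^{3n}+(1-u)\sum_{j=1}^{\min\{n,\ell\}}u^{3n-j}.
  \]
  The set $V(\lri_n)^*$ has $(q^8-1)q^{8(n-1)}$ elements.  For
  $1\leq j\leq n$, exactly $q^{8(n-j)}N_j$ of them have $\ell\geq j$.
  Summing over $n$, we obtain
  \begin{equation}\label{equ:sum}
    Z_\mfg(s)=\frac{1-u}{1-q^8u^3}
    \Bigl(1+u+u^2+\sum_{j\geq1}N_ju^{2j}\Bigr).
  \end{equation}
  Put $z=q^5u^2=q^{1-2s}$.  By Proposition~\ref{pro:count}, the last
  sum is $(q^3-1)u^2\sum_{n\geq1}\nu_nz^{n-1}$.  Since
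  \[
    (q+1)^2q^k-q=q^2+q+1+(q^2-1)(q+1)\sum_{j=1}^kq^{j-1},
  \]
  we have
  \begin{align*}
    (1-z)\sum_{n\geq1}\nu_nz^{n-1}
    &=q^2+q+1+(q^2-1)\sum_{j=1}^{\eps}
      \bigl((q+1)q^{j-1}z^j+(1-z)q^jz^{j-1}\bigr)\\
    &=q^2+q+1+(q^2-1)(q+z)\sum_{j=1}^{\eps}(qz)^{j-1}.
  \end{align*}
  Hence $1-z$ times the bracket in \eqref{equ:sum} equals
  \begin{multline*}
    1+u+(q^4+q^3-q^2-q)u^2-q^5u^3-q^5u^4\\
    +(q^3-1)(q^2-1)(q+z)u^2\sum_{j=1}^{\eps}(qz)^{j-1}.
  \end{multline*}
  With $T=q^{-s}$, $u=q^{-2}T$ and $z=qT^2$, this is $F_\eps(T)$.  As
  $q^8u^3=q^{2-3s}$, the general formula follows from
  \eqref{equ:scale}.  For an unramified extension of $\Z_3$ we have
  $\eps=1$, every $m\in\N$ is permissible, and
  \[
    q^2F_1(T)=q^2+T+(q^4-1)T^2-qT^3+(q^4-q^2-q)T^4.\qedhere
  \]
\end{proof}

\section{Explicit formulae in dimension three}\label{sec:three}

\subsection{Principal congruence subgroups of $\SL_2(\lri)$}

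Suppose that $\mfg$ has rank $3$ and that $\lfi\otimes_\lri\mfg$ is
perfect.  Up to sign, the matrix $(w([b_i,b_j]))_{ij}$ is that of the
cross product with
\[
  y=\bigl(w([b_2,b_3]),\,w([b_3,b_1]),\,w([b_1,b_2])\bigr).
\]
So $D(w)=\max\{1,\lVert y\rVert\}$ by \eqref{equ:cross}.  The linear
map $w\mapsto y$ has determinant of absolute value
$\lvert\mfg:[\mfg,\mfg]\rvert^{-1}$.  Changing variables in
\eqref{equ:Z} and applying \eqref{equ:basic} gives
\begin{equation}\label{equ:three}
  Z_\mfg(s)=\lvert\mfg:[\mfg,\mfg]\rvert\,\frac{1-q^{-2-s}}{1-q^{1-s}}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:SL2}]
  The derived lattice of $\spl_2(\lri)$ has basis $E_{11}-E_{22}$,
  $2E_{12}$, $2E_{21}$, and hence index $q^{2v(2)}$.  Apply
  \eqref{equ:three} and \eqref{equ:scale}.
\end{proof}

\subsection{The quaternion case}

\begin{proof}[Proof of Theorem~\ref{thm:quat}]
  As $p$ is odd, we can write $\ldr=\lri[\bi]\oplus\lri[\bi]\bj$, where
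  $\bi^2=a$ is a non-square unit of $\lri$, $\bj^2=\pi$ and
  $\bi\bj=-\bj\bi$.  Let $\mfg_r$ consist of the elements of $\mfP^r$
  of reduced trace zero.  It has basis $\pi^{\lceil r/2\rceil}\bi$,
  $\pi^{\lfloor r/2\rfloor}\bj$, $\pi^{\lfloor r/2\rfloor}\bi\bj$.
  Since $2e<p-1$, the exponential series maps $\mfg_r$ bijectively onto
  $G_r$.

  We have $[\mfg_i,\mfg_r]\subseteq\mfg_{i+1}$ and
  $\mfg_{i+p-2}\subseteq\mfg_{i+2e}=p\mfg_i$.  Hence $\mfg_r$ is
  potent.  A Lie lattice $L$ is saturable if it has a descending chain
  of ideals $L=L_1\supseteq L_2\supseteq\cdots$ with trivial
  intersection such that $[L_i,L]\subseteq L_{i+1}$ and
  $[L_i,{}_{p-1}L]\subseteq pL_{i+1}$ \cite[Section~4]{Go07}.  The
  chain $\mfg_r\supseteq\mfg_{r+1}\supseteq\cdots$ has these
  properties, so $\zeta_{G_r}=Z_{\mfg_r}$.  The relations
  \[
    [\bi,\bj]=2\bi\bj,\qquad[\bi,\bi\bj]=2a\bj,\qquad
    [\bj,\bi\bj]=-2\pi\bi
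  \]
  show that $[\mfg_r,\mfg_r]$ has basis
  $\pi^{2\lfloor r/2\rfloor+1}\bi$, $\pi^r\bj$, $\pi^r\bi\bj$.  Its
  index in $\mfg_r$ is $q^{\lfloor3r/2\rfloor+1}$, and
  \eqref{equ:three} gives the formula for $\zeta_{G_r}$.

  Now $G=C\ltimes G_1$, where $C\subseteq\lri[\bi]$ is the cyclic group
  of $(q+1)$st roots of unity.  An element $h\in C$ acts on
  $\mfg_1=\lri\pi\bi\oplus\lri[\bi]\bj$ trivially on the first summand
  and as multiplication by $h^2$ on the second.  Let $h\neq\pm1$.  Then
  $h^2-1$ is a unit, so the characters of $\mfg_1$ fixed by $h$ are
  those trivial on $\lri[\bi]\bj$.  They form a set $\Phi$ which does
  not depend on $h$ and is fixed pointwise by all units of $\lri[\bi]$.

  We claim that an $h$-stable co-adjoint orbit $\Omega$ of $G_1$ meets
  $\Phi$ in exactly one point.  We use Glauberman's lemma
  \cite[Lemma~13.8 and Corollary~13.9]{Is76}: if a cyclic $p'$-group
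  $H$ acts on a finite $p$-group $P$, and $H\ltimes P$ acts on a set on
  which $P$ is transitive, then the fixed points of $H$ form a single,
  non-empty orbit of the centraliser of $H$ in $P$.  Take
  $H=\langle h\rangle$ and $P=G_1/G_r$, with $r$ so large that
  $1+\mfP^r$ acts trivially on $\Omega$.  If $g=x+y\bj\in G_1$, with
  $x,y\in\lri[\bi]$, commutes with $h$ modulo $G_r$, then
  $(h^2-1)y\bj\in\mfP^r$.  So $g\equiv x$ modulo $\mfP^r$, and $g$
  fixes $\Omega\cap\Phi$ pointwise.  The claim follows.

  Thus the $G$-invariant irreducible characters of $G_1$ correspond
  bijectively to $\Phi$, and all others have inertia group
  $\{\pm1\}G_1$.  The set $\Phi$ is parametrised by
  $w(\pi\bi)\in\lfi/\lri$, and on it
  $D(w)=\max\{1,\lvert w(\pi\bi)\rvert\}$.  By \eqref{equ:basic}, the
  invariant characters contribute $(1-q^{-s})/(1-q^{1-s})$ to
  $\zeta_{G_1}(s)=(q^2-q^{-s})/(1-q^{1-s})$.  The others therefore
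  contribute $(q^2-1)/(1-q^{1-s})$.

  As $G/G_1$ is cyclic, each character extends to its inertia group
  \cite[Corollary~11.22]{Is76}.  An invariant character has $q+1$
  extensions to $G$.  The others fall into $G$-orbits of length
  $(q+1)/2$, and each orbit lies under two irreducible characters of
  $G$, whose degrees are larger by the factor $(q+1)/2$.  Hence
  \[
    \zeta_G(s)=(q+1)\,\frac{1-q^{-s}}{1-q^{1-s}}
    +2\Bigl(\frac{q+1}{2}\Bigr)^{-1-s}\frac{q^2-1}{1-q^{1-s}},
  \]
  which is the stated formula.
\end{proof}

\end{document}
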